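# Short proofs of the zero-set and Remez theorems for functions with controlled derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rainer proved that a function on a convex body whose derivatives are bounded by a log-convex sequence behaves like a polynomial: its zero set is tame, and it satisfies a Remez inequality. We give short proofs of both results. The zero count and the Remez inequality follow from one lemma, proved by Rolle's theorem and an induction with one integration per step. The Remez exponent is halved and the constant becomes absolute. For the Sobolev parameterization of the zero set, a telescoping sum replaces the Parusiński–Rainer theorem on roots of polynomials.

## 1. Statements and previous work

Let $K\subset\mathbb R^d$ be a convex body with diameter $\delta$ and inradius $\rho$. Write $\|f\|_E=\sup_E|f|$, and $|E|$ for Lebesgue measure. Fix $M_0>0$ and $0<\mu_1\le\mu_2\le\cdots$, and put $M_j=M_0\mu_1\cdots\mu_j$.

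A real function $f$ is *controlled to order $m$* if it is $C^m$ near $K$ and $\|\partial_v^jf\|_K\le M_j$ for all unit vectors $v$ and $0\le j\le m$. Rainer's hypothesis in [R1], namely $\sum_{|\kappa|=j}\frac{j!}{\kappa!}\|\partial^\kappa f\|_K\le M_j$, implies these bounds.

For $b>0$, let $k\ge0$ be the least integer with $e^{-k}M_0\le b$. The *degree* $N(b)$ is the largest integer $N$ with $\sum_{j=k+1}^N1/\mu_j<e\delta$. This is $\mathfrak d_{\delta\mu}(b/M_0)$ in [R1]. As there, the degree in use is assumed finite. Then $N=N(b)$ satisfies $N\ge k$ and

$$\sum_{j=k+1}^{N+1}\frac1{e\mu_j}\ge\delta. \tag{1}$$

**Theorem 1 (zero set).** Let $N=N(b/2)$, and let $f$ be controlled to order $N+1$ with $\|f\|_K\ge b$. Put $Z=\{x\in K:f(x)=0\}$.

- **(A)** There is an open ball $B\subset K$ of radius $r=\rho\min\{1,b/(2M_1\delta)\}$ such that every line meeting $\overline B$ contains at most $N$ zeros of $f|_K$, counted with multiplicity.
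- **(B)** $Z$ lies in a countable union of compact $C^1$ hypersurfaces (closed discs). They are $C^\infty$ if $f$ is.
- **(C)** With $\sigma=\mathcal H^{d-1}(S^{d-1})$, we have $\mathcal H^{d-1}(Z)\le d\sigma\,\frac{\delta}{2r}\,N\delta^{d-1}$.
- **(D)** If $f$ is $C^\infty$ near $K$, then $K$ is covered by finitely many open boxes $U=U'\times U''$, each with its own orthogonal coordinates $(x',x_d)$, such that $Z\cap U$ lies in at most $N$ graphs $x_d=\xi_i(x')$. The $\xi_i$ are continuous and belong to $W^{1,p}(U')$ for all $1\le p<N/(N-1)$ (all finite $p$ if $N=1$).

**Theorem 2 (Remez inequality).** Let $N=N(b)$, and let $f$ be controlled to order $N+1$. Let $L\subset K$ be a convex body with $\|f\|_L\ge b$, and let $E\subset L$ be measurable with $|E|>0$. Then

$$\|f\|_L\le5\Big(\frac{21}{\theta}\Big)^N\|f\|_E,\qquad \theta=1-\Big(1-\frac{|E|}{|L|}\Big)^{1/d}.$$

For $d=1$ it suffices to assume $\|f\|_K\ge b$.

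### What was known

Rainer [R1, Theorems 4.2, 4.6, 4.8] proved Theorem 1 with $2N$ in place of $N$, assuming $f\in C^\infty$ in (B)–(D). He proved Theorem 2 [R1, Theorems 5.1, 5.4] for $N\ge1$ and $f$ controlled to order $2N$, with the factor $(C_N/\theta)^{2N}$. Here

$$C_N=4e^{4+\gamma},\qquad \gamma=\sup_{1\le s\le2N}\frac{s\tilde\mu'(s)}{\tilde\mu(s)},$$

where $\tilde\mu$ is an increasing interpolant of $(\mu_j)$. Since $C_N>105$ and $N+1\le2N$ for $N\ge1$, the theorems above contain his. Two addenda to his version of (D) are covered at the end of Section 5.

The existing proofs have four main ingredients.

1. **Bang's zero count** [B], as presented by Nazarov, Sodin and Volberg [NSV, §§2–3] and in [R1, §3]. One introduces the norms $\sup_{j\ge n}|f^{(j)}(t)|/(e^jM_j)$, proves a growth inequality and continuity for them, glues them together, and counts level crossings.
2. **The univariate Remez inequality** [NSV, Theorem B]. Besides Bang's inequality and interpolation, its proof uses V. Markov's inequality, an estimate of the weights in terms of $\gamma$, and separate arguments for short and long intervals.
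3. **Malgrange's preparation theorem and two lemmas of Yomdin** [Y2], for (B) and (C).
4. **The Parusiński–Rainer theorem** on Sobolev regularity of roots [PR1, PR2], applied after preparation, for (D).

I know of no simpler treatment. The recent papers [R2, R3] still rely on the first two ingredients, with the degree $2N$.

### What is new

Lemma 3 replaces the first ingredient. One application of it to a Lagrange polynomial replaces the second, which gives the exponent $N$ and the absolute constant. Parts (B) and (C) are proved directly. Lemma 5 replaces the Parusiński–Rainer theorem.

Theorem 2 and (A)–(C) use only calculus and the area formula. Part (D) also uses three textbook facts, stated in Section 5.

I do not claim the count $N$ on an interval as new. Bang's theorem is stated in that form in [NSV, Theorem A], with a different rounding in the definition of $k$.

## 2. The main lemma

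In this section and in Proposition 4, $N=N(b)$, and $J$ is a compact interval with $0<|J|\le\delta$. The function $g\in C^{N+1}(J)$ satisfies

$$\|g^{(j)}\|_J\le M_j\quad(0\le j\le N+1),\qquad |g(x_*)|\ge b\ \text{ for some }x_*\in J.$$

The lemma says that a polynomial which interpolates $g$ at $N+1$ points cannot be small.

**Lemma 3.** Let $P$ be a real polynomial such that $g-P$ has at least $N+1$ zeros, counted with multiplicity, in an interval $I\subset J$. Then

$$\|P^{(j)}\|_I\ge e^{j-N-1}M_j\quad\text{for some }0\le j\le N.$$

In particular, taking $P=0$, the function $g$ has at most $N$ zeros in $J$.

*Proof.* **A path.** Start with $N+1$ zeros of $g-P$ and apply Rolle's theorem repeatedly. This gives interlacing lists of $N+1-j$ zeros of $(g-P)^{(j)}$ in $I$. The first and last entries $z_j^-$ and $z_j^+$ of these lists satisfy

$$z_0^-\le z_1^-\le\dots\le z_N^-=z_N^+\le\dots\le z_1^+\le z_0^+.$$

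Consider the two walks that go from $x_*$ to an endpoint of $J$ and then to $z_N^-$. Their lengths add up to $2|J|$, so one has length at most $\delta$. Parameterize that walk by arc length as $w(t)$. It visits either all the $z_j^-$ or all the $z_j^+$, in the order $j=0,\dots,N$, at times $0\le t_0\le\dots\le t_N\le\delta$.

Suppose the conclusion fails. Since $g^{(j)}=P^{(j)}$ at $w(t_j)\in I$,

$$|g^{(j)}(w(t_j))|<M_je^{j-N-1}\qquad(0\le j\le N). \tag{2}$$

**A majorant.** Let $\varphi$ be the continuous piecewise linear function that starts at $\varphi(0)=k$ and climbs from $i-1$ to $i$ with slope $e\mu_i$, for $i=k+1,\dots,N+1$. By (1), the climb takes time at least $\delta$. As the $\mu_i$ increase, we have on $[0,\delta]$

$$\varphi\le N+1,\qquad \varphi'\ge e\mu_{j+1}\ \text{ a.e. on }\{\varphi\ge j\}. \tag{3}$$

Put $t_{N+1}=t_N$. We show by downward induction on $j=N+1,\dots,0$ that

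$$|g^{(j)}(w(t))|\le M_je^{j-\varphi(t)}\qquad(0\le t\le t_j), \tag{4}$$

with strict inequality for $j\le N$.

For $j=N+1$, (4) holds because $\varphi\le N+1$. Let $j\le N$. If $\varphi(t)<j$, the strict inequality follows from $|g^{(j)}|\le M_j$. Otherwise $\varphi\ge j$ on $[t,t_j]$. Then (2), the induction hypothesis and (3) give

$$\begin{aligned}|g^{(j)}(w(t))|&<M_je^{j-N-1}+\int_t^{t_j}M_{j+1}e^{j+1-\varphi(s)}\,ds\\&\le M_je^j\Big(e^{-\varphi(t_j)}+\int_t^{t_j}\varphi'(s)e^{-\varphi(s)}\,ds\Big)=M_je^{j-\varphi(t)}.\end{aligned}$$

This completes the induction. At $j=0$ and $t=0$ we obtain $|g(x_*)|<M_0e^{-k}\le b$, a contradiction. ∎

The weights $e^jM_j$ and the path through zeros of successive derivatives come from Bang [B]. The function $\varphi$ is modelled on the equality case of his differential inequality [NSV, §5.1]. Repeated integration also underlies Cohen's proof of the Denjoy–Carleman theorem [C].

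## 3. The Remez inequality

**Proposition 4.** If $I\subset J$ is a compact interval and $E\subset I$ is measurable with $|E|>0$, then

$$\|g\|_I\le5\Big(\frac{21|I|}{|E|}\Big)^N\|g\|_E.$$

*Proof.* We begin with the standard interpolation estimate, as in [NSV, §4]. Passing to the closure, assume that $E$ is compact. The 1-Lipschitz function $x\mapsto|E\cap(-\infty,x]|$ maps $E$ onto $[0,|E|]$. Hence there are points $x_0<\dots<x_N$ in $E$ with consecutive gaps at least $|E|/N$. If $N=0$, take any $x_0\in E$. Let

$$P(x)=\sum_{i=0}^Ng(x_i)\prod_{l\ne i}\frac{x-x_l}{x_i-x_l},\qquad \Lambda=\Big(\frac{2e|I|}{|E|}\Big)^N\|g\|_E.$$

We have $\prod_{l\ne i}|x_i-x_l|\ge i!\,(N-i)!\,(|E|/N)^N$. The $j$-th derivative of $\prod_{l\ne i}(x-x_l)$ is bounded on $I$ by $j!\binom Nj|I|^{N-j}$. Since $\sum_i\frac{N^N}{i!(N-i)!}=\frac{(2N)^N}{N!}\le(2e)^N$, it follows that

$$\frac{|I|^j}{j!}\|P^{(j)}\|_I\le\binom Nj\Lambda\qquad(0\le j\le N). \tag{5}$$

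For $N=0$, (5) is immediate.

Now take the index $j$ given by Lemma 3, so that $M_j\le e^{N+1-j}\|P^{(j)}\|_I$. The function $g-P$ has at least $j$ distinct zeros in $I$. The Lagrange remainder formula of order $j$ therefore gives

$$\|g-P\|_I\le\frac{|I|^j}{j!}\|(g-P)^{(j)}\|_I\le\frac{|I|^j}{j!}\big(M_j+\|P^{(j)}\|_I\big)\le(e^{N+1-j}+1)\binom Nj\Lambda.$$

Add $\|P\|_I\le\Lambda$ and use $\binom Nje^{N-j}\le(1+e)^N$. This gives $\|g\|_I\le(e+2)(1+e)^N\Lambda$. Finally, $e+2<5$ and $2e(1+e)<21$. ∎

The saving over [NSV] comes from taking the remainder at the order $j$ supplied by the lemma, instead of at a fixed order. No comparison between different $M_j$ is then needed.

*Proof of Theorem 2.* For $d=1$, apply Proposition 4 with $J=K$ and $I=L$.

For $d\ge2$ we use the ray argument of Brudnyi and Ganzburg [BG]. Choose $x_*\in L$ with $|f(x_*)|=\|f\|_L$. For a unit vector $v$, let $[0,R_v]$ and $E_v$ be the sets of $t\ge0$ for which $x_*+tv$ lies in $L$ and in $E$, respectively. The set $E_v$ is measurable for almost every $v$. If $|E_v|<\theta R_v$, then, since $t^{d-1}$ increases,

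$$\int_{E_v}t^{d-1}\,dt<\int_{(1-\theta)R_v}^{R_v}t^{d-1}\,dt=\frac{|E|}{|L|}\int_0^{R_v}t^{d-1}\,dt.$$

If this held for almost every $v$ with $R_v>0$, integration over $v$ would give $|E|<|E|$. So some $v$ has $|E_v|\ge\theta R_v>0$. Apply Proposition 4 to $g(t)=f(x_*+tv)$, with $I=J=[0,R_v]$ and the set $E_v$. ∎

## 4. Proof of (A), (B) and (C)

**(A).** Choose $x_*\in K$ with $|f(x_*)|\ge b$. Take an open ball of radius $\rho$ in $K$ and shrink it towards $x_*$ by the factor $s=\min\{1,b/(2M_1\delta)\}$. The resulting ball $B$ has radius $r$ and lies in $K$. Its points are within $s\delta$ of $x_*$, so

$$|f|\ge b-M_1s\delta\ge b/2\quad\text{on }\overline B.$$

A line meeting $\overline B$ cuts $K$ either in one point, where $f\ne0$, or in a segment of length at most $\delta$. On such a segment apply Lemma 3, with $b/2$ in place of $b$. ∎

For $d=1$ the remaining assertions follow from (A), so assume $d\ge2$ from now on.

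**(B).** This argument is standard; compare [M]. Let $z\in Z$. By (A), $f$ vanishes to order at most $N$ at $z$ along the line through $z$ and the centre of $B$. So some partial derivative of order at most $N$ is nonzero at $z$. Taking one of least order shows that $z$ lies in one of the finitely many sets

$$S_\kappa=\{\partial^\kappa f=0,\ \nabla\partial^\kappa f\ne0\},\qquad|\kappa|<N.$$

By the implicit function theorem, $S_\kappa$ is a $C^1$ hypersurface, and it is $C^\infty$ if $f$ is. It is therefore a countable union of closed discs. ∎

**(C).** As in [Y2], we integrate the zero count over lines. Split $Z$ into finitely many disjoint Borel sets, each inside one $S_\kappa$, and let $\nu$ be the corresponding unit normal.

For $y\in\overline B$, the radial projection $x\mapsto(x-y)/|x-y|$ has Jacobian $|\langle x-y,\nu\rangle|/|x-y|^d$ on these sets. By (A), two opposite rays from $y$ together contain at most $N$ points of $Z$. Since $|x-y|\le\delta$, the area formula gives

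$$\int_Z|\langle x-y,\nu\rangle|\,d\mathcal H^{d-1}(x)\le\tfrac12\sigma N\delta^d.$$

Use this at $y_\pm=c\pm re_i$, where $c$ is the centre of $B$ and $e_i$ is a coordinate vector. Since $2r|\nu_i|\le|\langle x-y_+,\nu\rangle|+|\langle x-y_-,\nu\rangle|$, we get

$$2r\int_Z|\nu_i|\,d\mathcal H^{d-1}\le\sigma N\delta^d.$$

Sum over $i$ and use $\sum_i|\nu_i|\ge1$. ∎

## 5. Proof of (D)

We use three classical facts.

**Preparation** (Malgrange; [H, Theorem 7.5.5]). Suppose $f$ is real and $C^\infty$ near $0$, and $f(0,x_d)$ has a zero of exact order $n$ at $x_d=0$. Then, near $0$, $f$ is a nonvanishing function times
$$x_d^n+a_1(x')x_d^{n-1}+\dots+a_n(x'),$$
with real $C^\infty$ coefficients $a_i$.

**Hölder continuity of roots** [O, Appendix A]. Suppose two monic polynomials of degree $n$ have coefficient vectors $a,\tilde a$ in a fixed bounded set. Then their complex roots can be paired so that paired roots differ by at most $C|a-\tilde a|^{1/n}$.

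**Semialgebraic finiteness** [vdD, Chapters 2, 3, 7]. A set defined by a first-order formula from semialgebraic data is semialgebraic. The fibres in $\mathbb R$ of a semialgebraic subset of $\mathbb R^l\times\mathbb R$ are unions of a uniformly bounded number of points and open intervals. A semialgebraic function on an interval is $C^1$ off a finite set.

The next lemma follows Yomdin's general strategy [Y1] of approximating by polynomials and then using semialgebraic finiteness.

**Lemma 5.** Let $0<\beta<\alpha\le1$ and $1\le p<q:=1/(1-\beta)$. Let $m$ be an integer with

$$\varepsilon:=m(\alpha-\beta)-(1-\beta)>0.$$

Let $\Phi:\mathbb R^n\to\mathbb R$ be semialgebraic and $\alpha$-Hölder on bounded sets, and let $Q$ be a bounded open box. Then $a\mapsto\Phi\circ a$ maps bounded subsets of $C^m(\overline Q,\mathbb R^n)$ to bounded subsets of $W^{1,p}(Q)$.

*Proof.* By Fubini's theorem it suffices to prove a uniform bound on segments parallel to the axes. So take $Q=(0,1)$. Constants $C$ depend only on the fixed data and on a bound for $\|a\|_{C^m}$. Note that $m\ge2$.

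For $h=1,\frac12,\frac14,\dots$, divide $[0,1]$ into intervals of length $h$. On each, interpolate $a$ by a polynomial of degree less than $m$ at $m$ equally spaced points, including both endpoints. This defines a continuous function $a_h$. Rolle's theorem gives $|a-a_h|\le Ch^m$ and $|a'-a_h'|\le Ch^{m-1}$ on each interval. In particular, the $a_h$ are uniformly bounded and uniformly Lipschitz.

Put $u_1=\Phi\circ a_1$, and $u_h=\Phi\circ a_h-\Phi\circ a_{2h}$ for $h<1$. Then $|u_h|\le Ch^{m\alpha}$ and $\sum_hu_h=\Phi\circ a$ uniformly. Moreover,

$$|u_h(s)-u_h(t)|\le C\min\{h^m,|s-t|\}^\alpha\le H|s-t|^\beta,\qquad H=Ch^{m(\alpha-\beta)}. \tag{6}$$

On each of the $1/h$ intervals, $u_h$ has the form $\Phi\circ P-\Phi\circ\tilde P$ or $\Phi\circ P$, with polynomial curves of degree less than $m$. The condition "$u_h'(t)$ exists and exceeds $\lambda$" is semialgebraic jointly in $t$, $\lambda$ and the coefficients of these curves. The same is true for $-u_h$. Hence, for every $\lambda>0$, each set $\{\pm u_h'>\lambda\}$ is a union of at most $C/h$ points and open intervals.

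If one of these intervals has length $\ell$, the mean value theorem and (6) give $\lambda\ell\le H\ell^\beta$, that is, $\ell\le(H/\lambda)^q$. Therefore

$$|\{|u_h'|>\lambda\}|\le\frac Ch\Big(\frac H\lambda\Big)^q\le\Big(\frac{Ch^\varepsilon}{\lambda}\Big)^q.$$

Since $p<q$,

$$\int_0^1|u_h'|^p\le\int_0^\infty p\lambda^{p-1}\min\{1,(Ch^\varepsilon/\lambda)^q\}\,d\lambda\le Ch^{\varepsilon p}.$$

The function $u_h$ is continuous, and $C^1$ off a finite set, so it lies in $W^{1,p}$ with norm at most $Ch^\varepsilon$. Thus $\sum_hu_h$ converges geometrically in $W^{1,p}$. ∎

*Proof of (D).* Each point of $K\setminus Z$ lies in a box without zeros. By compactness, it remains to find a suitable box around each $z\in Z$.

Take $z$ as the origin and let the $x_d$-axis pass through the centre of $B$. By (A), $f$ vanishes at $z$ along this axis to some order $n$ with $1\le n\le N$. Choose a box $U=U'\times U''$ around $z$ such that the preparation theorem holds near $\overline U$, with coefficients $a=(a_1,\dots,a_n)$.

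For $c\in\mathbb R^n$, let $\Phi_1(c)\le\dots\le\Phi_n(c)$ be the real parts of the roots of $y^n+c_1y^{n-1}+\dots+c_n$. As in [R1], put $\xi_i=\Phi_i\circ a$. The graphs of the $\xi_i$ cover $Z\cap U$.

Each $\Phi_i$ is semialgebraic. Taking real parts and sorting does not increase the maximum distance between two tuples. So $\Phi_i$ is $1/n$-Hölder, and hence $1/N$-Hölder, on bounded sets. In particular, $\xi_i$ is continuous.

Given $1\le p<N/(N-1)$, choose $\beta$ with $1-1/p<\beta<1/N$. Lemma 5, with $\alpha=1/N$ and $m$ large, gives $\xi_i\in W^{1,p}(U')$. ∎

**The addenda in [R1, Theorem 4.8].** The first is uniformity, as explained in [R1, Remark 4.10]: for $p<2N/(2N-1)$, the norms $\|\xi_i\|_{W^{1,p}}$ are bounded in terms of the $C^{2N}$-norm of the preparation coefficients $a$. This is Lemma 5 with $\alpha=1/N$, $\beta=1/(2N)$ and $m=2N$, for which $\varepsilon=1/(2N)$.

The second is that the graph of $\xi_i$ over a measurable set $E\subset U'$ has $\mathcal H^{d-1}$-measure $\int_E\sqrt{1+|\nabla\xi_i|^2}$. As in [R1], this follows from [MSZ, Theorem 1.2], which gives the formula for every continuous real-valued $W^{1,1}$ function.

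Lemma 5 does not reprove the full theorem of [PR1], which needs only $C^{n-1,1}$ coefficients. That refinement is not needed for (D) or for either addendum.
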